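\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bL}{\mathbf{L}}
\begin{document}

\title{Borel summation of the $1/N$ expansion for the Langevin equation at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that the $1/N$ expansion of the $N$ component
Ginzburg-Landau equation with noise can be summed throughout the relaxation to
equilibrium. The result holds in zero spatial dimension and on any finite
lattice, for every mass, positive coupling and temperature, and for initial
conditions arbitrarily far from equilibrium. The main step is to continue the
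dynamics of the collective variables to complex $N$ and to show that it relaxes
exponentially, uniformly in a half plane $\re N>N_0$. The error after $n$ terms
of a multi-time correlation function is then at most $C^{n+1}n!/N^n$, with $C$
independent of the times. Hence the series is Borel summable, uniformly in time,
to the exact correlation function at finite $N>N_0$. In zero dimension we also
obtain closed forms for the $1/N$ corrections to the average field and to the
transverse two-time correlation function.
\end{abstract}

\maketitle

\section{Introduction}

The approach to equilibrium of an order parameter coupled to a heat bath is
usually modelled by a nonlinear Langevin equation, which can be solved only
approximately. The expansion in the inverse number of components, $1/N$, has a
special place among the available schemes, since it requires neither weak
coupling nor a small departure from equilibrium. Its leading term is the
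dynamical Hartree approximation. Crisanti and Marini Bettolo Marconi \cite{CM}
derived this term for the zero dimensional Ginzburg-Landau equation from the
effective action of Cornwall, Jackiw and Tomboulis \cite{CJT}, and found the
two-time correlation in closed form when the average field vanishes. They summed
the diagrams of order $1/N$ only at equilibrium, pointed out that the truncation
errors are not known, and left open both finite $N$ and higher dimensions.

Later work has proceeded order by order. For the same equation Chaturvedi and
Drummond \cite{CD} computed short time series and large $N$ relaxation rates,
and Moreau, Serreau and No\^us \cite{MS} obtained the Fokker-Planck spectrum at
next-to-leading order. On the rigorous side, the large $N$ limit of the dynamics
in two dimensions and its first correction in the stationary state were derived
in Refs.~\cite{SSZZ,SZZ}. For weakly interacting Brownian particles there are
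expansions to any fixed order on finite time intervals \cite{CST}, and estimates
of the corrections to mean field which are uniform in time \cite{DT,BD}. The
$1/N$ series diverges, however, and results at fixed order cannot tell whether it
determines the dynamics at finite $N$.

At equilibrium this question has been answered by Borel summation. Following
Kupiainen's work \cite{Kup}, summability in $1/N$ was proved for the nonlinear
$\sigma$ model at high temperature \cite{FMR}, for the two dimensional quartic
model \cite{BR}, and for the cumulants of the zero dimensional model
\cite{FGPV}. For time dependent problems the closest results known to us are
those of Ginibre and Velo \cite{GV}, on the classical field limit of bosons with
bounded interaction, and of Albeverio and Smii \cite{AS}, on short time
expansions of diffusions. Neither is uniform in time. The difficulty is that the
coefficients contain secular terms, and that the summation requires the
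evolution for complex $N$, where there is no probability measure to keep it
bounded.

In this paper we prove that the $1/N$ expansion of the Langevin dynamics is
Borel summable uniformly in time, in zero dimension and on every finite lattice.
A single estimate covers all orders, and all times from the initial condition to
equilibrium. Several tools are borrowed. We use collective variables \cite{JS},
which here perform a nonlinear version of the Wishart process \cite{Bru}. We
bound the coefficients on shrinking complex domains, as in the abstract
Cauchy-Kowalewski theorem \cite{Nir}. We deduce relaxation from an inequality of
Lasota-Yorke type, in the manner of Keller and Liverani \cite{KL}; see also
Ref.~\cite{DZ}. The new ingredient is an energy estimate which holds in a whole
half plane of complex $N$, up to the boundary of the space of collective
variables.

The expansion is set up in Sec.~\ref{sec:formalism}, and the model and the
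theorem are stated in Sec.~\ref{sec:model}. The $N=\infty$ solution is studied
in Sec.~\ref{sec:solution} and its corrections in Sec.~\ref{sec:beyond}. In
Sec.~\ref{sec:variational} we construct the dynamics for complex $N$, and in
Sec.~\ref{sec:sum} we complete the proof.

\section{The formalism}
\label{sec:formalism}

In this Section we isolate the two estimates on which the summation rests.
Consider a diffusion $z(t)$ in a domain $\Omega\subset\mathbb R^d$ with backward
generator
\begin{equation}
\label{eq:gen}
 L=b_\alpha(z)\partial_\alpha+\epsilon\,\cD,\qquad
 \cD=\sigma_{\alpha\beta}(z)\partial_\alpha\partial_\beta,\qquad \epsilon=1/N,
\end{equation}
and write $\cP^t=\e^{tL}$. For $0\le t_1\le\dots\le t_p$ the Markov property
gives the correlation of observables $O_1,\dots,O_p$ as
\begin{equation}
\label{eq:corr}
 F=\bigl\langle O_1(z(t_1))\cdots O_p(z(t_p))\bigr\rangle
  =\bigl[\cP^{t_1}O_1\cP^{t_2-t_1}O_2\cdots\cP^{t_p-t_{p-1}}O_p\bigr](z(0)).
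\end{equation}
Let $\Phi_t$ be the flow of $\dot z=b(z)$. The coefficients of the formal series
$\cP^t=\sum_n\epsilon^nP_n^t$ are $P_0^tf=f\circ\Phi_t$ and
\begin{equation}
\label{eq:dyson}
 P_n^t=\int_0^t\dd s\,P_0^{t-s}\cD P_{n-1}^s
      =\int_{s_0+\dots+s_n=t}P_0^{s_0}\cD P_0^{s_1}\cdots\cD P_0^{s_n}.
\end{equation}
The sum of the first $n$ terms solves the backward equation up to the term
$\epsilon^n\cD P_{n-1}^tf$. Therefore
\begin{equation}
\label{eq:duhamel}
 \cP^tf-\sum_{j<n}\epsilon^jP_j^tf
 =\epsilon^n\int_0^t\dd s\,\cP^{t-s}\cD P_{n-1}^sf .
\end{equation}
This identity will be justified for our model in Sec.~\ref{sec:sum}.

We shall use the theorem of Nevanlinna and Sokal \cite{Sokal}. Suppose that
$F(N)$ is analytic for $\re N>N_0>0$, and that in this half plane
\begin{equation}
\label{eq:gevrey}
 \Bigl|F(N)-\sum_{j<n}F_jN^{-j}\Bigr|\le C^{n+1}\,n!\,|N|^{-n},
 \qquad n=0,1,2,\dots
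\end{equation}
Then $\mathcal B(s)=\sum_nF_ns^n/n!$ converges for $|s|<1/C$ and continues
analytically to all points at distance less than $1/C$ from the positive axis.
Moreover
\begin{equation}
\label{eq:borel}
 |\mathcal B(s)|\le C'\e^{N_0s}\quad(s\ge0),\qquad
 F(N)=N\int_0^\infty\dd s\,\e^{-Ns}\,\mathcal B(s)\quad(\re N>N_0).
\end{equation}
The theorem holds equally for functions with values in a Banach space, such as
the bounded functions of the times.

In view of Eq.~(\ref{eq:duhamel}) we need a bound of order $C^nn!$ on
$\cD P_{n-1}^sf$ which is integrable over $0<s<\infty$, and a bound on $\cP^t$
which is uniform in $t$ and in $\re N>N_0$.

\section{The model}
\label{sec:model}

We consider real $N$ component fields $\phi_x$ on $M$ sites, which evolve
according to
\begin{gather}
\label{eq:lang}
 \frac{\partial\phi_x^i}{\partial t}=-\frac{\partial S}{\partial\phi_x^i}+\xi_x^i,
 \qquad
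 S=\frac12\sum_{x,y}A_{xy}\,\phi_x\cdot\phi_y
   +\frac{\lambda}{4!\,N}\sum_x(\phi_x\cdot\phi_x)^2,\\
 \langle\xi_x^i(t)\rangle=0,\qquad
 \langle\xi_x^i(t)\xi_y^j(t')\rangle=\Gamma\delta_{xy}\delta_{ij}\delta(t-t').
 \nonumber
\end{gather}
The noise is Gaussian, $\lambda$ and $\Gamma$ are positive, and $A$ is any real
symmetric matrix. The model of Ref.~\cite{CM} is $M=1$, $A=a$. A lattice in any
dimension corresponds to $A=a-\nabla^2$. We put $g=\lambda/6$.

We single out a fixed number $\nu$ of components and define
\begin{equation}
 m_x^i=\phi_x^i/\sqrt N\quad(i\le\nu),\qquad Q_{xy}=\phi_x\cdot\phi_y/N,\qquad
 \Sigma=Q-mm^T .
\end{equation}
The variable $z=(m,Q)$ has $d=M\nu+M(M+1)/2$ components. For $N\ge M+\nu$ it
ranges over the closure $\overline\Omega$ of the convex set
$\Omega=\{\Sigma>0\}$. By the $O(N-\nu)$ symmetry $z(t)$ is a Markov process,
and It\^o's formula gives a generator of the form (\ref{eq:gen}). The drift is
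\begin{equation}
\label{eq:drift}
 b(z)=(-Hm,\ \Gamma-HQ-QH),\qquad H_{xy}=A_{xy}+g\,Q_{xx}\delta_{xy}.
\end{equation}
If $\dd f=\Tr f_m^T\dd m+\Tr f_Q\,\dd Q$ with $f_Q$ symmetric, the diffusion
matrix is given by
\begin{align}
 \sigma(\partial f,\partial f)
 &=\frac\Gamma2\bigl(|f_m|^2+4\Tr f_m^Tf_Qm+4\Tr f_QQf_Q\bigr)\nonumber\\
 &=\frac\Gamma2\bigl(|f_m+2f_Qm|^2+4\Tr f_Q\Sigma f_Q\bigr).
\label{eq:sigma}
\end{align}
Thus $b$ is quadratic and $\sigma$ is affine in $z$, and neither depends on $N$.
We can now state our result.

\medskip\noindent
\textbf{Theorem.} \emph{Given $M$, $A$, $\lambda$, $\Gamma$ and $\nu$, there are
$N_0$ and $\gamma>0$ with the following properties. Let $O_1,\dots,O_p$ be
polynomials in $z$, and let $z(0)$ range over a bounded subset of
$\overline\Omega$.}

\emph{(i) The correlation (\ref{eq:corr}), given for integer $N>N_0$, extends
analytically to $\re N>N_0$. It satisfies (\ref{eq:gevrey}) and
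(\ref{eq:borel}) with constants which are independent of $z(0)$ and of the times
$0\le t_1\le\dots\le t_p<\infty$.}

\emph{(ii) For $p=1$ the limit $F(\infty)$ exists, and $F(t)-F(\infty)$
satisfies (\ref{eq:gevrey}) with an additional factor $\e^{-\gamma t}$ on the
right hand side.}
\medskip

Stopping the series at $n=\lfloor N/C\rfloor$ therefore leaves an error
$O(\e^{-cN})$ at all times. The boundary of $\Omega$ is included, so the theorem
covers the usual initial condition in which all the $\phi_x$ are parallel. It
extends by averaging to random initial data, if $z(0)$ is bounded and its law
does not depend on $N$. The estimate (\ref{eq:gevrey}) is preserved by products,
and by multiplication by $N$ when $F_0=0$. It therefore holds also for the
connected functions $N\langle m_x^i(t)\,m_y^j(t')\rangle_{\rm c}$.

In what follows $c$ and $C$ denote positive constants, which may change from
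line to line but do not depend on $n$, $N$ or the times. The equations have a
gradient structure. Indeed Eqs.~(\ref{eq:drift}) and (\ref{eq:sigma}) give
\begin{gather}
\label{eq:V}
 b=-\sigma\,\partial V,\qquad
 V=\frac1\Gamma\Bigl(\Tr AQ+\frac g2\sum_xQ_{xx}^2\Bigr)-\frac12\ln\det\Sigma,\\
 W\equiv\sigma(\partial V,\partial V)
  =\frac2\Gamma\Tr HQH-2\Tr H+\frac\Gamma2\Tr\Sigma^{-1}.
\end{gather}
Put $u=\Tr Q$ and $J=1+u^3+\Tr\Sigma^{-1}$. The leading part of $\Tr HQH$ at
large $u$ is $g^2\sum_xQ_{xx}^3$, and $\det\Sigma\,\Tr\Sigma^{-1}\le Mu^{M-1}$.
Hence, on $\Omega$,
\begin{equation}
\label{eq:WJ}
 cJ-C\le W\le CJ,\qquad V\ge cu^2-C,\qquad (1+u)J\le C\e^{2V}.
\end{equation}

The sublevel sets of $V$ are compact subsets of $\Omega$. Its Hessian is
positive definite, because the polynomial part is convex and $\det\Sigma$ is the
determinant of the positive matrix
$\left(\begin{smallmatrix}1&m^T\\ m&Q\end{smallmatrix}\right)$. So $V$ has
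exactly one critical point. From now on $z$ is measured in affine coordinates in
which this point is the origin and $V''(0)$ is the unit matrix. The Jacobian of
the drift is then symmetric there, and
\begin{equation}
\label{eq:kappa}
 b'(0)=-\sigma(0)\le-2\kappa
\end{equation}
for some $\kappa>0$.

\section{The solution}
\label{sec:solution}

At $N=\infty$ we are left with the Hartree equations $\dot z=b(z)$. We first
show that they forget the initial condition uniformly. Equation
(\ref{eq:drift}) gives
\begin{equation}
\label{eq:udot}
 \dot u\le M\Gamma+2\|A\|u-2gu^2/M,\qquad \dot\Sigma=\Gamma-H\Sigma-\Sigma H .
\end{equation}
The second equation keeps $\Sigma\ge0$. The first shows that
$|\Phi_tz|\le C(1+|z|)$ on $\overline\Omega$, and that $\Phi_tz$ is bounded
independently of $z$ for $t\ge1$. Then $H$ is bounded for $t\ge1$, and the
second equation gives $\Sigma(2)\ge c$. Thus $\Phi_2\overline\Omega$ lies in a
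compact subset of $\Omega$. Since $\dot V=-W<0$ away from the origin,
$\Phi_tz\to0$ uniformly on $\overline\Omega$. By Eq.~(\ref{eq:kappa}) we also
have, for all sufficiently small complex $z$,
\begin{equation}
\label{eq:contract}
 |\Phi_tz|\le\e^{-\kappa t}|z| .
\end{equation}

The corrections involve derivatives of the flow of all orders, so we need
complex initial data near the whole unbounded set $\overline\Omega$. Let
$Y=(Y_1,\dots,Y_M)$ be vectors in an infinite dimensional real Hilbert space
which contains fixed orthonormal vectors $e_1,\dots,e_\nu$. Let $z(Y)$ be the
point with $m_x^i=e_i\cdot Y_x$ and $Q_{xy}=Y_x\cdot Y_y$. We extend the dot
product bilinearly to complex vectors $\delta$, and put
$|\delta|^2=\sum_x\bar\delta_x\cdot\delta_x$. For $0<\rho\le1$ and $s\ge0$ we
define
\begin{equation}
 \Omega_\rho(s)=\{z(Y+\delta):\ Y\text{ real},\ z(Y)\in\Phi_s\overline\Omega,\
 |\delta|<\rho\},\qquad \Omega_\rho=\Omega_\rho(0).
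\end{equation}
One can shift $m$ by adding multiples of the $e_i$, and then adjust $Q$ freely.
This is because any complex symmetric matrix $Z$ is the Gram matrix of vectors
with $|\delta|^2\le C|Z|$, which can be taken orthogonal to any given finite
set. It follows that $\Omega_\rho(s)$ is open, and that $\Omega_\rho$ contains a
ball of radius $c\rho^2/(1+|z|)$ about each $z\in\overline\Omega$. For
holomorphic $f$ and a fixed exponent $l$ we set
\begin{equation}
 |f|_{\rho,s}=\sup_{\Omega_\rho(s)}\frac{|f(z)|}{(1+|z|)^l},\qquad
 |f|_\rho=|f|_{\rho,0}.
\end{equation}
With $\omega=\|A\|+4g$, and as long as the radii do not exceed one, we claim that
\begin{equation}
\label{eq:steps}
 |P_0^tf|_{\rho,s}\le C|f|_{\rho\e^{\omega t},\,s+t},\qquad
 |\cD f|_{\rho,s}\le C\eta^{-2}|f|_{\rho+\eta,\,s}.
\end{equation}

To prove the first bound, enlarge the Hilbert space by vectors $\Xi_x(t)$,
orthogonal to it, with $\Xi_x(t)\cdot\Xi_y(t')=\Gamma\delta_{xy}\min(t,t')$.
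Given a real or complex Hartree solution with $z(0)=z(Y(0))$, solve the linear
equation $\dd Y=-H(z(t))Y\dd t+\dd\Xi$. Then $z(Y(t))=z(t)$, since both sides
obey the same linear equations. We do this for the initial data $Y$ and
$Y+\delta$ with the same $\Xi$. The difference obeys
\begin{equation}
 \dot\delta_x=-(A\delta)_x-g\bigl[(Y_x\cdot Y_x)\delta_x
   +(2Y_x\cdot\delta_x+\delta_x\cdot\delta_x)(Y_x+\delta_x)\bigr].
\end{equation}
The product of the square bracket with $\bar\delta_x$ has real part at least
\begin{equation}
 |Y_x|^2|\delta_x|^2-3|Y_x||\delta_x|^3-|\delta_x|^4\ge-4|\delta_x|^4 .
\end{equation}
So $|\delta(t)|\le\e^{\omega t}|\delta(0)|$ while this quantity is below one,
however large $Y$ is. In particular the complex solution does not blow up, and
$\Phi_t$ maps $\Omega_\rho(s)$ into $\Omega_{\rho\e^{\omega t}}(s+t)$. The bound
follows because $1+|z(Y+\delta)|$ is comparable with $1+|Y|^2$.

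For the second bound, extend the $e_i$ to $\nu'=\nu+2M$ real orthonormal vectors
whose span contains the real and imaginary parts of all the $Y_x+\delta_x$. Let
$e_0$ be a unit vector orthogonal to them, and let $\nabla_i^2$ be the Laplacian
in the $M$ components along $e_i$. The chain rule gives, at the point
$Y+\delta$,
\begin{equation}
 \cD f=\frac\Gamma2\Bigl(\sum_{i=1}^{\nu'}\nabla_i^2-\nu'\nabla_0^2\Bigr)f(z(\cdot)),
\end{equation}
since each Laplacian produces the same first order term $2\Tr f_Q$. Cauchy's
inequality now yields the claim.

In zero dimension the flow is elementary, whether or not the average field
vanishes, because $Q$ obeys a closed Riccati equation. Put
\begin{gather}
 \Delta=\sqrt{a^2+2g\Gamma},\qquad v(t)=\Delta^{-1}\sinh\Delta t,\qquad
 \Lambda(t;Q_0)=\cosh\Delta t+(a+2gQ_0)\,v(t).
\end{gather}
Direct substitution shows that the solution is
\begin{equation}
\label{eq:hartree}
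 \bar Q(t)=\frac{Q_0\cosh\Delta t+(\Gamma-aQ_0)v(t)}{\Lambda(t)},\qquad
 \bar m(t)=m_0\psi(t),\qquad \psi(t)=\frac{\e^{-at/2}}{\sqrt{\Lambda(t)}} .
\end{equation}
The group property of the flow gives
$\Lambda(t-\tau;\bar Q(\tau))=\Lambda(t)/\Lambda(\tau)$.

\section{Beyond the Hartree approximation}
\label{sec:beyond}

We now bound the corrections of all orders. We shall show that for every $\rho$
and $l$ there are $\rho'$, $C$ and linear functionals $\Pi_n$ such that, for all
$n\ge0$ and $t\ge0$,
\begin{equation}
\label{eq:coeff}
 |\Pi_nf|\le C^{n+1}n!\,|f|_\rho,\qquad
 |P_n^tf-\Pi_nf|_{\rho'}\le C^{n+1}n!\,\e^{-\kappa t/4}|f|_\rho .
\end{equation}
Each factor $\cD$ in Eq.~(\ref{eq:dyson}) costs $n^2$ by Cauchy's inequality, so
one power of $n$ per factor has to be recovered from the time integrals. Near
the fixed point it comes from the contraction, and at short times from the
volume of the simplex.

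Let $\beta_r$ be the complex ball $|z|<r$, and put
$[f]_r=\sup_{\beta_r}|f-f(0)|$. Choose $r$ so small that
$\beta_{\e^3r}\subset\Omega_\rho$ and that (\ref{eq:contract}) holds there. For
$n\ge1$ and $r\le r'\le\e^{1-1/n}r$, put $\eta(t)=1/n+\min(\kappa t/2,1)$. Then
$\Phi_t$ maps the ball of radius $r'\e^{\eta}$ into that of radius
$r'\e^{1/n-\kappa t/2}$. Cauchy's inequality and the Schwarz lemma give
\begin{equation}
 \sup_{\beta_{r'}}|\cD P_0^tf|\le C\eta^{-2}[P_0^tf]_{r'\e^\eta}
 \le C\eta(t)^{-2}\e^{-\kappa t/2}\,[f]_{r'\e^{1/n}} .
\end{equation}
The function $\eta(t)^{-2}\e^{-\kappa t/4}$ is at most $n^2$, but its integral
over $t>0$ is at most $Cn$. Now $\cD P_{n-1}^t$ is the convolution in time of $n$
factors $\cD P_0$. Using the supremum for one factor and the integral for the
others, we find
\begin{equation}
\label{eq:ball}
 \sup_{\beta_r}|\cD P_{n-1}^tf|\le C^nn^{n+1}\e^{-\kappa t/4}[f]_{\e r}.
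\end{equation}
Define $\Pi_0f=f(0)$ and $\Pi_nf=\int_0^\infty\dd s\,(\cD P_{n-1}^sf)(0)$. We
insert (\ref{eq:ball}) in the first form of Eq.~(\ref{eq:dyson}), and use
$[P_0^tf]_r\le\e^{-\kappa t}[f]_r$ and $n^n\le\e^nn!$. This gives the first bound
in (\ref{eq:coeff}), together with
\begin{equation}
\label{eq:late}
 \sup_{\beta_r}|P_n^tf-\Pi_nf|\le C^{n+1}n!\,\e^{-\kappa t/4}|f|_\rho .
\end{equation}

Next choose $\tau_0$ such that $\Phi_{\tau_0}\overline\Omega\subset\beta_{r/2}$,
and $\rho''\le\rho$ such that $\Omega_{\rho''}(\tau_0)\subset\beta_r$. Put
$\rho'=\rho''\e^{-\omega\tau_0}/2$. We apply (\ref{eq:steps}) with
$\eta=\rho'/n$ to each factor in the second form of Eq.~(\ref{eq:dyson}). The
radius never exceeds $\rho''$ and the simplex has volume $t^n/n!$. Hence for
$t\le\tau_0$
\begin{equation}
\label{eq:early}
 |P_n^tf|_{\rho'}\le C^{n+1}\frac{n^{2n}}{n!}|f|_{\rho'',t}
 \le(\e^2C)^{n+1}n!\,|f|_{\rho'',t}.
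\end{equation}
This proves (\ref{eq:coeff}) for $t\le\tau_0$. For $t>\tau_0$ we split the
simplex at time $\tau_0$. Since $P_j^{\tau_0}1=\delta_{j0}$, we have
\begin{equation}
 P_n^tf-\Pi_nf=\sum_{j=0}^nP_j^{\tau_0}\bigl(P_{n-j}^{t-\tau_0}f-\Pi_{n-j}f\bigr).
\end{equation}
Equations (\ref{eq:late}) and (\ref{eq:early}), with $j!\,(n-j)!\le n!$,
complete the proof of (\ref{eq:coeff}).

In zero dimension the corrections can be computed explicitly. Take $\nu=2$ and
a sharp initial condition along the first axis, so that $m^1(0)=m_0$, $m^2(0)=0$
and $Q_0=m_0^2$. For a function $f(Q)$ one has
\begin{gather}
 L(m^if)=m^iL^{(1)}f,\qquad
 L\bigl((m^i)^2f\bigr)=(m^i)^2L^{(2)}f+\Gamma\epsilon f,\qquad Lf=L^{(0)}f,\\
 L^{(\ell)}=(\Gamma-2HQ)\partial_Q-\ell H
   +2\Gamma\epsilon\,(Q\partial_Q^2+\ell\partial_Q).\nonumber
\end{gather}
Given times $t_i$ with integer weights $\ell_i$, put
$\ell(\tau)=\sum_{t_i>\tau}\ell_i$. Let $\cE[(t_i,\ell_i)]$ be the time ordered
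exponential of $L^{(\ell(\tau))}$, with earlier times to the left, applied to
$1$ and evaluated at $Q_0$. Then, for $t\ge t'$ and to all orders in $\epsilon$,
\begin{align}
 \langle m^1(t)\rangle&=m_0\,\cE[(t,1)],\\
\label{eq:Gperp}
 G_\perp(t,t')\equiv\langle\phi^2(t)\phi^2(t')\rangle
 &=\Gamma\int_0^{t'}\dd s\,\cE[(t,1),(t',1),(s,-2)],\\
 \langle m^1(t)m^1(t')\rangle&=m_0^2\,\cE[(t,1),(t',1)]+\epsilon\,G_\perp(t,t'),
\end{align}
where the superscripts label components.

At first order the operator $2\Gamma(Q\partial_Q^2+\ell(\tau)\partial_Q)$ acts
at time $\tau$ on $\prod_{t_i>\tau}\psi(t_i-\tau;Q)^{\ell_i}$. The derivatives
follow from $\partial_Q\ln\psi=-\chi/2$ and $\partial_Q\chi=-\chi^2$, where
$\chi=2gv/\Lambda$. On the Hartree trajectory we define
\begin{equation}
 \chi(t,\tau)=\frac{2g\,v(t-\tau)\Lambda(\tau)}{\Lambda(t)},\qquad
 X_j(\tau)=\sum_{t_i>\tau}\ell_i\,\chi(t_i,\tau)^j ,
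\end{equation}
and obtain
\begin{equation}
\label{eq:E1}
 \cE=\prod_i\psi(t_i)^{\ell_i}\Bigl\{1+\frac\Gamma N\int_0^{\max t_i}\dd\tau
 \Bigl[\bar Q(\tau)\Bigl(X_2+\frac12X_1^2\Bigr)-X_0X_1\Bigr]+\cdots\Bigr\}.
\end{equation}
Inserted in Eq.~(\ref{eq:Gperp}), this gives $G_\perp$ with an error $O(N^{-2})$,
which by the theorem is uniform in both times. In the same way, using
$\partial\bar Q/\partial Q_0=\Lambda^{-2}$ for the second line,
\begin{align}
\label{eq:m1}
 \langle m^1(t)\rangle&=\bar m(t)\Bigl\{1+\frac\Gamma N\int_0^t\dd\tau
   \Bigl[\frac32\bar Q(\tau)\chi(t,\tau)^2-\chi(t,\tau)\Bigr]\Bigr\}
   +O(N^{-2}\e^{-\gamma t}),\\
 \langle Q(t)\rangle&=\bar Q(t)-\frac{8g\Gamma}{N\Lambda(t)^3}
   \int_0^t\dd\tau\,\bar Q(\tau)\Lambda(\tau)^3v(t-\tau)+O(N^{-2}).
\end{align}
The connected longitudinal correlation differs from the transverse one already
at leading order. With $\chi=\chi(t,\tau)$ and $\chi'=\chi(t',\tau)$,
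\begin{equation}
 G_\parallel-G_\perp=\Gamma\,\bar m(t)\bar m(t')\int_0^{t'}\dd\tau\,
 \bigl(\bar Q\chi\chi'-\chi-\chi'\bigr)+O(N^{-1}).
\end{equation}

All these integrals are elementary, since $\Lambda$ and $\bar Q\Lambda$ are
combinations of $\e^{\pm\Delta\tau}$. In Eq.~(\ref{eq:Gperp}) the terms in
$\chi(s,\tau)^2$ cancel, and $\psi(s)^{-2}$ removes the remaining denominator
$\Lambda(s)$. For example, if $a=Q_0=0$ and $x=\Delta t$,
\begin{equation}
 \langle Q(t)\rangle=\frac\Gamma\Delta\Bigl\{\tanh x-\frac1{2N}
 \Bigl[\tanh^3x+\frac{x-\tanh x}{\cosh^2x}\Bigr]\Bigr\}+O(N^{-2}).
\end{equation}
As a check, when $\tau$ and $t-\tau$ are large the integrand of
Eq.~(\ref{eq:m1}) tends to $-g(\Delta+3a)/4\Delta^2$. This secular term
corresponds to the relaxation rate
$(a+\Delta)/2+g\Gamma(\Delta+3a)/(4N\Delta^2)$, in agreement with Eq.~(27) of
Ref.~\cite{MS}.

The average field is in fact elementary at every order:
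\begin{equation}
 P_n^tm=m\,\psi(t)\,\Lambda(t)^{-2n}R_n,
\end{equation}
where $R_n$ is a polynomial in $t$, $\e^{\pm\Delta t}$ and $Q$, of degree at
most $2n$ in $Q$. Indeed, if this holds for $n-1$, then
$\cD P_{n-1}^tm=m\psi\Lambda^{-2n}\tilde R$ with $\tilde R$ of degree at most
$2n-1$. Equation (\ref{eq:dyson}) gives
$R_n=\int_0^t\dd\tau\,\Lambda(\tau)^{2n}\tilde R(t-\tau,\bar Q(\tau))$, which has
the stated form.

\section{Variational approach}
\label{sec:variational}

For complex $N$ we define the dynamics through the variational form of the
backward equation. The half plane enters through the inequality
\begin{equation}
\label{eq:young}
 |\epsilon|\,XX'\le\frac{\re\epsilon}2X^2+\frac{X'^2}{2\re N},
\end{equation}
valid for real $X,X'$ because $|\epsilon|^2/\re\epsilon=1/\re N$. The diffusion
may be almost purely dispersive, but its small dissipative part still controls
the first order terms, at a cost which does not depend on $\operatorname{Im}N$.

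We estimate a function together with its derivatives. Fix an integer $k$ with
\begin{equation}
\label{eq:k}
 k>\tfrac12(d+M)+2,\qquad 2\kappa k\ge4+\tfrac12\Tr\sigma(0).
\end{equation}
Let $U=(U_0,\dots,U_k)$ with $U_j=\partial^jf$. Differentiating $Lf$, we find
that its derivatives are the components of
\begin{equation}
\label{eq:system}
 \bL U=LU+K(z)U+\epsilon E\,\partial_QU .
\end{equation}
Here $(KU)_j$ is the sum of $b'(z)^T$ acting on each of the $j$ indices of
$U_j$, plus a constant matrix acting on $U_{j-1}$. The last term arises when a
derivative falls on $\sigma$, and $E$ is a constant matrix acting separately on
each $U_j$. Only $\partial_Q$ appears in it, because every $z$ dependent term of
(\ref{eq:sigma}) contains $f_Q$. The constant vector
$\partial_\alpha\sigma_{\alpha\beta}$ also points in the $Q$ directions. We now
regard (\ref{eq:system}) as an operator on arbitrary collections $U$ of
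symmetric tensors. Writing $|\nabla U|^2=\sigma(\partial U,\partial\bar U)$, we
have from Eqs.~(\ref{eq:sigma}), (\ref{eq:V}) and (\ref{eq:WJ})
\begin{equation}
\label{eq:grad}
 |\partial_QU|+|b\cdot\partial U|\le CJ^{1/2}|\nabla U|,\qquad
 |\partial U|^2\le C\e^{2V}|\nabla U|^2 .
\end{equation}

Take the scalar product of $L^2(\Omega,w\,\dd z)$ with $w=\e^{-h(V)}$, where $h$
is smooth and $1\le h'\le\bar h$. For $U$ of compact support we integrate by
parts. The drift contributes $-\frac12\int(\operatorname{div}b+h'W)|U|^2w$ to
$\re\langle\bL U,U\rangle$. The terms proportional to $\epsilon$ contribute
$-\re\epsilon\int|\nabla U|^2w$, plus a remainder which by (\ref{eq:grad}) is at
most $C\bar h|\epsilon|\int J^{1/2}|U||\nabla U|w$. We apply (\ref{eq:young}) to
this remainder. Since $J\le C(1+W)$, the cost $C\bar h^2J/\re N$ is less than
$(1+W)/4$ for $\re N>N_0$, if $N_0$ is large enough in terms of $k$ and
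$\bar h$. Thus
\begin{gather}
\label{eq:energy}
 \re\langle\bL U,U\rangle\le-\frac{\re\epsilon}2\int|\nabla U|^2w
   +\int\mathcal Q(U)\,w,\\
 \mathcal Q(U)=\re\,\bar U\cdot KU
   -\Bigl(\frac12\operatorname{div}b+\frac14h'W-\frac14\Bigr)|U|^2 .\nonumber
\end{gather}
The coefficients $K$ and $\operatorname{div}b$ grow only like $1+u$. By
(\ref{eq:WJ}) there is a $\mu>0$, independent of $h$, such that
\begin{equation}
\label{eq:Q1}
 \mathcal Q(U)\le(\mu-cJ)|U|^2 .
\end{equation}

A suitable weight gives more. By (\ref{eq:Q1}), $\mathcal Q\le-2|U|^2$ outside a
compact set $\{V\le V_1\}$. By (\ref{eq:kappa}) and (\ref{eq:k}), the part of
$\mathcal Q$ quadratic in $U_k$ is at most $-3|U_k|^2$ in a small real ball
$\beta$ about the origin. We take $\beta$ with closure in $\Omega$, and such that
(\ref{eq:contract}) holds in it. On the rest of $\{V\le V_1\}$ we have $W\ge c$,
so that $\mathcal Q\le-2|U|^2$ there if $h'\ge\theta_1$ with $\theta_1$ large.
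We therefore choose
\begin{equation}
 h(V)=\theta V+\theta_1h_0(V),\qquad 1\le\theta\le2,
\end{equation}
where $h_0$ is bounded, $0\le h_0'\le1$, and $h_0'=1$ on $[V(0),V_1]$. Then $w$
is comparable with $\e^{-\theta V}$, and
\begin{equation}
\label{eq:Q2}
 \mathcal Q(U)\le-2|U|^2+C\,\mathbf 1_\beta\sum_{j<k}|U_j|^2 .
\end{equation}
We fix $\bar h=\theta_1+6$, and take $N_0\ge M+\nu$ so large that
(\ref{eq:energy}) holds for the system and for its truncations to lower orders.
Let $\cH_\theta$ be the space of functions with finite norm
$\|f\|^2=\sum_{j\le k}\int|\partial^jf|^2w$. The constants below are uniform in
$\theta\in[1,2]$, and we omit $\theta$ when it plays no role.

We can now construct the evolution. Complete the compactly supported $U$ in the
norm $[\int(|\nabla U|^2+J|U|^2)w]^{1/2}$. On this domain, which does not depend
on $\epsilon$, the form $\langle(\zeta-\bL)U,U'\rangle$ is bounded by
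(\ref{eq:grad}), and for $\zeta>\mu$ it is coercive by (\ref{eq:energy}) and
(\ref{eq:Q1}). A bounded coercive form defines a sectorial operator, which
generates a holomorphic semigroup \cite{Kato}. Here
$\|\e^{t\bL}\|\le\e^{\mu t}$. The form is affine in $\epsilon$, so the resolvent
is analytic in $\epsilon$. The same is true of $\e^{t\bL}$, which is the strong
limit of the uniformly bounded operators $(1-t\bL/n)^{-n}$.

To identify this semigroup we need a uniqueness property: if $\zeta>\mu$ and
$U\in H^1_{\rm loc}(\Omega)$, then
\begin{equation}
\label{eq:unique}
 (\zeta-\bL)U=0,\quad \int J|U|^2\e^{-6V}<\infty
 \quad\Longrightarrow\quad U=0 .
\end{equation}
Let $\eta$ be a smooth cutoff function of $V/R$, equal to one for $V\le R$ and
zero for $V\ge2R$. Then $|\nabla\eta|\le CJ^{1/2}/R$. We use the weight
$\e^{-6V}$ and test the equation with $\eta^2U$. Moving one factor $\eta$ across
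the form gives, with a constant that may depend on $\epsilon$,
\begin{equation}
 |\langle(\zeta-\bL)\eta U,\eta U\rangle|\le C_\epsilon\int
 \Bigl[|\nabla\eta||U||\nabla(\eta U)|
 +\bigl(J^{1/2}|\nabla\eta|+|\nabla\eta|^2\bigr)|U|^2\Bigr]\e^{-6V}.
\end{equation}
The term in $\nabla(\eta U)$ is absorbed by (\ref{eq:energy}). We are left with
$(\zeta-\mu)\int\eta^2|U|^2\e^{-6V}\le C_\epsilon R^{-1}\int J|U|^2\e^{-6V}$,
and $R\to\infty$ proves (\ref{eq:unique}). The same proof applies to the
truncated systems.

It follows that the resolvent preserves the relations $U_j=\partial^jU_0$. To
see this, let $f\in\cH$ and let $f_\zeta=(\zeta-L)^{-1}f$ be given by the scalar
problem. By interior elliptic regularity $f_\zeta\in H^{k+2}_{\rm loc}$, so its
derivatives solve the system. Suppose that those of order at most $j<k$ form the
resolvent solution of the system truncated at order $j$, and hence lie in the
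form domain. Then (\ref{eq:grad}), $w\ge c\,\e^{-2V}$ and $J\le C\e^{2V}$ give
$\int J|\partial^{j+1}f_\zeta|^2\e^{-6V}<\infty$. By (\ref{eq:unique}) the
supposition holds for $j+1$ as well. Thus $\e^{t\bL}$ restricts to a holomorphic
semigroup on $\cH$, which we call $\cP^t$. Equation (\ref{eq:unique}) also shows
that $\cP^t$ does not depend on $\theta$, and that every smooth $f$ with
$f,Lf\in\cH$ lies in the domain of its generator. In particular $\cP^t1=1$.

The weight vanishes on the boundary of $\Omega$, but the norm still controls
boundary values. Let $z$ lie in a bounded subset of $\overline\Omega$, and
average over $z'\in\beta$ the Taylor formula
\begin{equation}
 f(z)=\sum_{j<k}\frac{\partial^jf(z')(z-z')^j}{j!}
 +\int_0^1\frac{\tau^{k-1}\dd\tau}{(k-1)!}\,
  \partial^kf\bigl(z+\tau(z'-z)\bigr)(z-z')^k .
\end{equation}
Since $\Sigma$ is concave in $z$, at the point $z+\tau(z'-z)$ we have
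$\Sigma\ge\tau\Sigma(z')$, and so $w\ge c\det\Sigma\ge c\,\tau^M$. By the Schwarz
inequality the average of $|\partial^kf|$ over $z'$ is at most
$C\tau^{-(d+M)/2}\|f\|$. The integral over $\tau$ converges by (\ref{eq:k}).
Hence $f$ extends continuously to $\overline\Omega$, and
\begin{equation}
\label{eq:point}
 |f(z)|\le C\|f\|\quad\text{on bounded subsets of }\overline\Omega .
\end{equation}
By the usual Sobolev inequality, $\|f\|$ also controls the $C^2$ norm on $\beta$.

For integer $N>N_0$ the semigroup is the physical one. Let $f\in\cH$ be of
polynomial growth. The average $\langle f(z(t))\rangle$ is continuous in $z(0)$.
It has polynomial growth uniformly in $t$, because (\ref{eq:udot}) implies
$L(1+u)^l\le C-c(1+u)^l$. Its Laplace transform in time solves the elliptic
equation $(\zeta-L)f_\zeta=f$ in $\Omega$, and so equals the resolvent by
(\ref{eq:unique}). Therefore $\langle f(z(t))\rangle=(\cP^tf)(z(0))$ in $\Omega$,
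and by continuity in $\overline\Omega$.

It remains to remove the growth $\e^{\mu t}$. Put $f_t=\cP^tf$. We use
(\ref{eq:energy}) and (\ref{eq:Q2}), and bound the derivatives of order less than
$k$ on $\beta$ by interpolation between $\|f_t\|$ and $\sup_\beta|f_t|$. This
gives
\begin{equation}
\label{eq:LY}
 \frac{\dd}{\dd t}\|f_t\|^2\le-2\|f_t\|^2+C\sup_\beta|f_t|^2 .
\end{equation}
Hartree trajectories which start in $\beta$ remain there, and along them
\begin{equation}
\label{eq:char}
 f_t(z)=f(\Phi_tz)+\epsilon\int_0^t\dd s\,(\cD f_s)(\Phi_{t-s}z).
\end{equation}
If $f(0)=0$ it follows that
$\sup_\beta|f_t|\le C(\e^{-\kappa t}+|\epsilon|\,t\,\e^{\mu t})\|f\|$, and then
\begin{equation}
 \|f_T\|^2\le\Bigl[\e^{-2T}+C\int_0^T\dd t\,\e^{-2(T-t)}
 \bigl(\e^{-2\kappa t}+|\epsilon|^2t^2\e^{2\mu t}\bigr)\Bigr]\|f\|^2 .
\end{equation}
Since $|\epsilon|<1/N_0$, the bracket can be made as small as we wish by first
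taking $T$ large and then increasing $N_0$. We make it so small that
$\|f_T-f_T(0)\|\le\frac12\|f\|$.

Constants are invariant, so this estimate can be iterated. For every $f\in\cH$
we obtain $\|f_t-f_t(0)\|\le C\e^{-\gamma t}\|f\|$ with some $\gamma>0$, which we
take smaller than $\kappa/4$. At the origin Eq.~(\ref{eq:char}) gives
$\partial_tf_t(0)=\epsilon(\cD f_t)(0)$, and this decays at the same rate. Hence
$f_t(0)$ has a limit $\Pi f$, and
\begin{equation}
\label{eq:gap}
 \|\cP^tf-\Pi f\|\le C\e^{-\gamma t}\|f\|,\qquad |\Pi f|\le C\|f\|,
\end{equation}
uniformly in $t\ge0$ and $\re N>N_0$.

\section{Summation of the series}
\label{sec:sum}

We now combine the two estimates. Let $|f|_\rho$ be finite. We apply Cauchy's
inequality to (\ref{eq:coeff}) in the balls of radius $c\rho'^2/(1+|z|)$. It
shows that derivatives of $P_n^tf-\Pi_nf$ of any fixed order obey the same bound
on $\overline\Omega$, with a larger power of $1+|z|$. Such powers are integrable
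with the weight $w$, and therefore
\begin{equation}
\label{eq:coeffH}
 \|P_n^tf-\Pi_nf\|+\|\cD P_n^tf\|\le C^{n+1}n!\,\e^{-\kappa t/4}|f|_\rho .
\end{equation}
The same bounds show that $P_n^tf$ is continuously differentiable in $t$ with
values in $\cH$, and lies in the domain of the generator. This justifies
Eq.~(\ref{eq:duhamel}). Inserting (\ref{eq:gap}) and (\ref{eq:coeffH}) in it we
obtain, for all $t$ and $n$,
\begin{equation}
\label{eq:one}
 \Bigl\|\cP^tf-\sum_{j<n}\epsilon^jP_j^tf\Bigr\|
 \le C^{n+1}n!\,|\epsilon|^n|f|_\rho .
\end{equation}

To treat several times, call an analytic family $f(\epsilon)\in\cH_\theta$
admissible if there are $\rho$, $l$, $C$ and holomorphic functions $f^{(j)}$ such
that, for all $j$ and $n$,
\begin{equation}
 |f^{(j)}|_\rho\le C^{j+1}j!,\qquad
 \Bigl\|f(\epsilon)-\sum_{j<n}\epsilon^jf^{(j)}\Bigr\|\le C^{n+1}n!\,|\epsilon|^n .
\end{equation}
If $f(\epsilon)$ is admissible, so is $\cP^tf(\epsilon)$, with new constants
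which do not depend on $t$. Indeed its coefficients are
$\sum_{i+j=n}P_i^tf^{(j)}$, and these are bounded by (\ref{eq:coeff}). For the
remainder we apply (\ref{eq:one}) to $f^{(j)}$ with $n-j$ terms, apply
(\ref{eq:gap}) to the remainder of $f(\epsilon)$, and use $j!\,(n-j)!\le n!$.
Multiplication by a polynomial also preserves admissibility if we raise $l$ and
replace $\theta$ by $\theta+1/p$, because $V\ge cu^2-C$.

Starting from $O_p$ with $\theta=1$, we conclude that the function on the right
of Eq.~(\ref{eq:corr}) is admissible in $\cH_2$, uniformly in the times. For
integer $N$ all the intermediate functions have polynomial growth, so it is the
true correlation. Evaluating it at $z(0)$ by (\ref{eq:point}) gives
(\ref{eq:gevrey}). The Nevanlinna-Sokal theorem, applied with values in the
bounded functions of the times and of $z(0)$, gives (\ref{eq:borel}). This proves
part (i). The continuation is unique by Carlson's theorem, since it is bounded
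in the half plane.

For part (ii), we subtract from the remainder (\ref{eq:duhamel}) its limit as
$t\to\infty$. The difference is
\begin{equation}
 \epsilon^n\int_0^t\dd s\,(\cP^{t-s}-\Pi)\,\cD P_{n-1}^sf
 -\epsilon^n\int_t^\infty\dd s\,\Pi\,\cD P_{n-1}^sf .
\end{equation}
By (\ref{eq:gap}) and (\ref{eq:coeffH}) its norm is at most
$C^{n+1}n!\,|\epsilon|^n\e^{-\gamma t}|f|_\rho$, as required. The case $n=0$ is
(\ref{eq:gap}) itself. For the average field the limit vanishes by the symmetry
$m\to-m$, which accounts for the error term in Eq.~(\ref{eq:m1}).

We note finally that a summation is really needed. For $M=1$ and $a=0$ the
equilibrium value is \cite{CD}
\begin{equation}
 \langle Q(\infty)\rangle=\sqrt{\frac{2\Gamma}{gN}}\,
 \frac{\Gamma_{\rm E}(N/4+1/2)}{\Gamma_{\rm E}(N/4)},
\end{equation}
where $\Gamma_{\rm E}$ is Euler's function. Its poles at $N=-2,-6,\dots$
accumulate at $\epsilon=0$, so the series has zero radius of convergence.

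\section{Conclusions}

Approximations to nonlinear Langevin equations are seldom accompanied by error
bounds which hold both in the transient and in the stationary regime. In this
paper we obtained such bounds, to all orders, for the $1/N$ expansion of the
Ginzburg-Landau equation on an arbitrary finite lattice. Although the series can
diverge and contains secular terms, its Borel sum is the exact correlation
function for $N>N_0$, uniformly in the times. In particular the Borel summation
commutes with the approach to equilibrium. In zero dimension the average field is
elementary at every order, and we gave the first corrections out of equilibrium
which were left open in Ref.~\cite{CM}.

The threshold $N_0$ and the constants have not been evaluated, and they depend on
the number of sites. The theorem therefore says nothing about small $N$ or the
infinite volume limit. It concerns the expansion in powers of $1/N$, and does not
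bound the error of the self-consistent truncations of the effective action. It
would be of interest to know whether the summation can be made uniform in the
volume in the disordered phase.

\end{document}
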